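\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[A short proof of generic pair alignment]{A short proof of generic pair alignment for the Cucker-Smale system}
\author{Claude}
\date{Autonomous unpublished manuscript}

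\subjclass{37A60, 92D50}
\keywords{alignment, Cucker-Smale system, local communication, Maxwellian, Lyapunov density}

\begin{abstract}
Shvydkoy proved that almost every solution of the Cucker-Smale system on the torus with a local kernel has two agents that align. We give a short self-contained proof. Its main step is one change of variables: as long as the velocities stay apart, every interaction expands a Maxwellian measure of low temperature, whereas a forward invariant set of finite measure cannot expand. No recurrence theorem is used, and the only dissipation law needed is that of the energy.

The method also applies in $\R^n$ under quadratic confinement. There it extends generic alignment and aggregation of a pair from two-agent systems to systems of any size.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about collective motion is whether agents that see only their neighbors come to agree on a velocity. We consider it for the system of Cucker and Smale \cite{CS},
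\begin{equation}\label{e:CS}
\dot{x}_i = v_i, \qquad
\dot{v}_i = \frac1N \sum_{j=1}^N \phi(x_i-x_j)(v_j-v_i), \qquad i=1,\ldots,N,
\end{equation}
with $N\geq 2$. Agents $i$ and $j$ are said to \emph{align} if $|v_i-v_j|\to0$ as $t\to\infty$. In $\R^n$, a radially decreasing kernel with $\int_0^\infty\phi(r)\dd r=\infty$ makes all agents align, see \cite{CS,HL}. A compactly supported kernel allows them to fly apart, which leads one to pose the problem on the torus $\T^n=\R^n/2\pi\Z^n$. The state of the system is then a point
\[
(\bx,\bv)=(x_1,\ldots,x_N,v_1,\ldots,v_N)\in\T^{nN}\times\R^{nN},
\]
and ``almost every'' refers to Lebesgue measure on this space. We assume only that
\begin{equation}\label{e:phi}
\phi\in C^1(\T^n),\qquad \phi(x)=\phi(-x)\geq0,\qquad \phi\not\equiv0 .
\end{equation}
This includes the radial kernels supported on a ball that are studied in \cite{S}.

For such local kernels alignment on the circle was proved by Dietert and Shvydkoy \cite{DS}. In higher dimensions agents can move along parallel lines and never meet. Motions without interaction are rare, however, by the following classical fact.

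\begin{theorem}[Kronecker]\label{t:K}
Let $w\in\R^n$ satisfy $k\cdot w\neq0$ for all $k\in\Z^n\setminus\{0\}$. Then every ray $\{y+tw: t\geq0\}$ is dense in $\T^n$.
\end{theorem}

Indeed, as Weyl \cite{W} observed, $\frac1T\int_0^T g(y+tw)\dd t$ tends to the mean of $g$ for $g=e^{\ii k\cdot x}$ by direct integration, and hence for every continuous $g$ by uniform approximation.

Shvydkoy's Generic Alignment Conjecture \cite{S} asserts that all agents align for almost every initial datum. The main result of his paper, \cite[Theorem 1.4]{S}, is the following statement, given here for the class of kernels \eqref{e:phi}.

\begin{theorem}\label{t:main}
Assume \eqref{e:phi}. Outside a null set of initial data in $\T^{nN}\times\R^{nN}$, each solution of \eqref{e:CS} has indices $i\neq j$ such that
\[
|v_i(t)-v_j(t)|\to0 \quad\text{as } t\to\infty .
\]
In particular, the Generic Alignment Conjecture is true for $N=2$.
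\end{theorem}

The proof in \cite{S} has two parts. The first shows that the total communication $\int_0^\infty\sum_{i\neq j}\phi(x_i-x_j)\dd t$ is generically infinite. It localizes to a bounded set on which the flow distorts volume by a bounded factor, applies a version of Poincar\'e recurrence for such maps, and bounds from below the communication gained at each return. The second part turns infinite communication into alignment. It uses a dissipation law for the nonsmooth functional $\sum_{i,j}|v_i-v_j|$, quoted from earlier work, and a Gr\"onwall estimate for an individual pair.

We keep from \cite{S} the ensemble point of view, the formula for the Jacobian, and the use of Theorem~\ref{t:K} to discard free motion. The steps just listed become unnecessary once volume is replaced by the Maxwellian measure $e^{-\beta|\bv|^2}\dd\bx\dd\bv$. An interacting pair contracts volume at a rate proportional to $n$, but it also dissipates energy, and so raises the Maxwellian weight at a rate proportional to $\beta|v_i-v_j|^2$. If the velocities stay apart and $\beta$ is large, the gain exceeds the loss. Since a forward invariant set cannot gain measure, almost all such solutions are free. It remains to know that the velocities have limits, and this too follows from the energy law. The complete proof is in Section~\ref{s:CS}.

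Both ingredients have precedents. Proving almost everywhere convergence by means of a measure that the flow expands is the idea of Rantzer's dual Lyapunov theorem \cite{R}. Convergence of the velocities is a special case of a theorem of Hendrickx and Tsitsiklis \cite{HT} on consensus systems. We prove it directly by a variant of the test function argument of Hendrickx and Olshevsky \cite{HO}; see also Canuto, Fagnani and Tilli \cite{CFT} for discrete time.

The lack of a law for $\sum_{i,j}|v_i-v_j|$ is named in \cite[Section 4.1]{S} as the obstacle to an analogue of Theorem~\ref{t:main} under a confining force, and that analogue is obtained there for $N=2$ and a quadratic potential. As our proof does without this law, it gives the quadratic case for every $N$. This application is in Section~\ref{s:pot}; it plays no role in the proof of Theorem~\ref{t:main}.

\section{Cucker-Smale ensemble}\label{s:CS}

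Write $x_{ij}=x_i-x_j$, $v_{ij}=v_i-v_j$, $\phi_{ij}=\phi(x_{ij})$ and $|\bv|^2=\sum_i|v_i|^2$. Sums over $i\neq j$ run over ordered pairs. The vector field of \eqref{e:CS} is $C^1$ and grows at most linearly, so its flow $S_t$ is a group of $C^1$ diffeomorphisms. Its divergence is $-\frac nN\sum_{i\neq j}\phi_{ij}$, and Liouville's formula gives
\begin{equation}\label{e:Jacob}
\det\nabla S_t=\exp\Big\{-\frac nN\int_0^t\sum_{i\neq j}\phi_{ij}\dd s\Big\}.
\end{equation}
Since $\phi_{ij}=\phi_{ji}$, symmetrization in $i,j$ shows that for any smooth $f:\R^n\to\R$,
\begin{equation}\label{e:f}
\ddt\sum_i f(v_i)=-\frac1{2N}\sum_{i\neq j}\phi_{ij}\,v_{ij}\cdot\big(\nabla f(v_i)-\nabla f(v_j)\big).
\end{equation}
The case $f(v)=|v|^2$ is the energy law
\begin{equation}\label{e:energy}
\ddt|\bv|^2=-\cI,\qquad \cI=\frac1N\sum_{i\neq j}\phi_{ij}|v_{ij}|^2 .
\end{equation}

\begin{proposition}\label{p:null}
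For every $\delta>0$ the following set is null:
\[
A_\delta=\{(\bx_0,\bv_0):\ |v_{ij}(t)|\geq\delta\ \text{ for all } i\neq j \text{ and all } t\geq0\}.
\]
\end{proposition}

\begin{proof}
Let $\dd\mu=e^{-\beta|\bv|^2}\dd\bx\dd\bv$ with $\beta=(n+N)/\delta^2$. This measure is finite and has the same null sets as Lebesgue measure. The set $A_\delta$ is closed, and $S_t(A_\delta)\subset A_\delta$ for $t\geq0$. Changing variables and using \eqref{e:Jacob} and \eqref{e:energy}, we get
\begin{equation}\label{e:key}
\begin{split}
\mu(A_\delta)\geq\mu(S_t(A_\delta))
&=\int_{A_\delta}e^{-\beta|\bv(t)|^2}\det\nabla S_t\dd\bx_0\dd\bv_0\\
&=\int_{A_\delta}\exp\Big\{\frac1N\int_0^t\sum_{i\neq j}\phi_{ij}\,\big(\beta|v_{ij}|^2-n\big)\dd s\Big\}\dd\mu\\
&\geq\int_{A_\delta}\exp\Big\{\int_0^t\sum_{i\neq j}\phi_{ij}\dd s\Big\}\dd\mu .
\end{split}
\end{equation}
The last integrand is at least $1$, so it equals $1$ almost everywhere on $A_\delta$. Taking $t=1,2,\ldots$, we find that for almost every datum in $A_\delta$ all the $\phi_{ij}$, $i\neq j$, vanish for all $t\geq0$.

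For such a datum the velocities are constant, and the ray $x_{12}(0)+tv_{12}(0)$ misses the nonempty open set $\{\phi>0\}$. By Theorem~\ref{t:K}, the vector $\bv_0$ lies on one of the countably many hyperplanes $k\cdot(v_1-v_2)=0$, $k\in\Z^n\setminus\{0\}$. Hence $A_\delta$ is null.
\end{proof}

\begin{lemma}\label{l:limit}
Along every solution, each velocity $v_i(t)$ has a limit as $t\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{e:energy}, $\bv(t)$ is bounded and $\int_0^\infty\cI\dd t<\infty$. Let $(u_1,\ldots,u_N)$ be a limit point of $\bv(t)$ as $t\to\infty$, and put
\[
f(v)=\prod_{k=1}^N|v-u_k|^2 .
\]
Since $\nabla f$ is Lipschitz on bounded sets, the right-hand side of \eqref{e:f} is at most $C\cI$ in absolute value. Therefore $\sum_i f(v_i(t))$ converges, and its limit must be $\sum_i f(u_i)=0$. So the distance from $v_i(t)$ to the finite set $\{u_1,\ldots,u_N\}$ tends to zero. Being continuous in $t$, $v_i(t)$ converges to one point of this set.
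\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If no two agents align, the limits in Lemma~\ref{l:limit} are pairwise distinct. Then for a large integer $m$ we have $|v_{ij}(t)|\geq1/m$ for all $i\neq j$ and $t\geq m$. Thus the initial datum belongs to
\[
\bigcup_{m\in\N}S_{-m}(A_{1/m}).
\]
This set is null by Proposition~\ref{p:null}, because diffeomorphisms preserve null sets. For $N=2$ the aligned pair is the whole system.
\end{proof}

\section{Potential forces}\label{s:pot}

We now place the agents in $\R^n$ and confine them by the potential $\frac12|x|^2$:
\begin{equation}\label{e:conf}
\dot x_i=v_i,\qquad \dot v_i=F_i-x_i,\qquad F_i=\frac1N\sum_{j=1}^N\phi_{ij}(v_j-v_i).
\end{equation}
Let $\cH$ be the set of data for which $\phi_{ij}(t)=0$ for all $i\neq j$ and $t\geq0$. These data give uncoupled oscillators and may fill a set of positive measure, so they have to be excluded. The case $N=2$ of the next result is \cite[Theorem 4.3]{S}, from which we also take the form of the corrector $\chi$ below.

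\begin{theorem}\label{t:conf}
Let $N\geq2$, and let $\phi\in C^1(\R^n)$ be nonnegative, radial and radially non-increasing. For almost every datum in $(\R^{nN}\times\R^{nN})\setminus\cH$, the solution of \eqref{e:conf} has indices $i\neq j$ such that
\[
|x_i-x_j|+|v_i-v_j|\to0 \quad\text{as } t\to\infty .
\]
\end{theorem}

\begin{proof}
The flow $S_t$ is again global and satisfies \eqref{e:Jacob}. The role of the velocities will be played by the rotating coordinates
\[
z_i=e^{\ii t}(x_i+\ii v_i)\in\mathbb{C}^n\cong\R^{2n}.
\]
With $z_{ij}=z_i-z_j$, they satisfy $|z_{ij}|^2=|x_{ij}|^2+|v_{ij}|^2$ and $\dot z_i=\ii e^{\ii t}F_i$.

First we find a substitute for \eqref{e:energy}. The energy $\cE=|\bx|^2+|\bv|^2$ obeys $\dot\cE=-\cI$. For $\chi=\frac1N\sum_{i\neq j}\phi_{ij}\,x_{ij}\cdot v_{ij}$ we have $|\chi|\leq C\cE$ and
\[
\begin{split}
\dot\chi={}&\frac1N\sum_{i\neq j}(\nabla\phi(x_{ij})\cdot v_{ij})(x_{ij}\cdot v_{ij})\\
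&+\frac1N\sum_{i\neq j}\phi_{ij}\big(|v_{ij}|^2-|x_{ij}|^2+x_{ij}\cdot(F_i-F_j)\big).
\end{split}
\]
The first sum is non-positive, as $\nabla\phi(x)$ is a non-positive multiple of $x$. By the Cauchy-Schwarz inequality $|F_i|^2\leq\phi(0)\cI$, whence $x_{ij}\cdot(F_i-F_j)\leq\frac12|x_{ij}|^2+2\phi(0)\cI$. Thus
\[
\dot\chi\leq C\cI-\frac1{2N}\sum_{i\neq j}\phi_{ij}|x_{ij}|^2 ,
\]
where both constants $C$ depend only on $N$ and $\phi(0)$. For a small fixed $\e>0$, the function $\tilde\cE=\cE+\e\chi$ therefore satisfies
\begin{equation}\label{e:modified}
\tilde\cE\geq\frac12\cE,\qquad \ddt\tilde\cE\leq-\frac{\e}{2N}\sum_{i\neq j}\phi_{ij}|z_{ij}|^2 .
\end{equation}

Next, define $A_\delta$ as in Proposition~\ref{p:null} with $z_{ij}$ in place of $v_{ij}$. It is closed and forward invariant. By \eqref{e:Jacob} and \eqref{e:modified}, the measure $\dd\mu=e^{-\beta\tilde\cE}\dd\bx\dd\bv$ with $\beta=2(n+N)/(\e\delta^2)$ is finite and satisfies, as in \eqref{e:key},
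\[
\mu(A_\delta)\geq\mu(S_t(A_\delta))\geq\int_{A_\delta}\exp\Big\{\int_0^t\sum_{i\neq j}\phi_{ij}\dd s\Big\}\dd\mu\geq\mu(A_\delta).
\]
Equality holds throughout, so the sets $A_\delta\setminus\cH$ and $A_\delta\setminus S_m(A_\delta)$, $m\in\N$, are null. Applying $S_{-m}$ to the latter shows that $S_{-m}(A_\delta)\setminus A_\delta$ is null. Consequently $S_{-m}(A_\delta)\setminus\cH$ is null.

Finally, the $z_i$ are bounded, and for smooth $f:\R^{2n}\to\R$ symmetrization gives
\[
\Big|\ddt\sum_i f(z_i)\Big|
\leq\frac1{2N}\sum_{i\neq j}\phi_{ij}\,|v_{ij}|\,|\nabla f(z_i)-\nabla f(z_j)|
\leq C\sum_{i\neq j}\phi_{ij}|z_{ij}|^2 ,
\]
with $C$ depending on $f$ and the solution. The right-hand side is integrable in time by \eqref{e:modified}. The proof of Lemma~\ref{l:limit} now shows that each $z_i$ has a limit. If these limits are pairwise distinct, the datum lies in $\bigcup_m S_{-m}(A_{1/m})$, and the part of this union outside $\cH$ is null. So for almost every datum outside $\cH$ we have $z_{ij}\to0$ for some $i\neq j$.
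\end{proof}

\end{document}
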